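\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pairs}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\txi}{\tilde{\xi}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{\bf Ambiguous Joint Chance Constraints under Mean-Covariance
Information: Exact Semidefinite Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

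\begin{document}
\maketitle

\begin{abstract}
We study joint chance constraints, in which several uncertain linear
inequalities must hold simultaneously with a prescribed probability. The first
two moments are known, either exactly or up to estimation error. For a single
inequality and the Delage--Ye ambiguity set, Zhang, Jiang, and Shen obtained an
exact second-order cone representation. For several inequalities, the known
exact reformulations are bilinear outside special cases. We give an exact
semidefinite representation of polynomial size, for any number of inequalities
and every risk level, whenever the covariance blocks of the rows are multiples
of one matrix. This covers individual constraints, two-sided constraints, and
all joint constraints with random right-hand sides. We also prove a sharp
analogue of Ehrhard's inequality for worst-case probabilities. It implies that
Pr\'ekopa's convexity theorem holds for every ambiguity set defined by two
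moments. For unrestricted covariance blocks, the constraint can be non-convex
and the feasibility problem is strongly NP-hard.
\end{abstract}

\noindent{\it Key words:} Joint chance constraint; distributionally robust
optimization; semidefinite program; generalized Chebyshev inequality; Ehrhard's
inequality

\section{Introduction}\label{sec:intro}

We consider a decision vector $y\in\R^J$, possibly binary, that is subject to
$I$ linear inequalities with random coefficient vectors
$\tilde t_1,\ldots,\tilde t_I\in\R^J$ and capacities $T_1,\ldots,T_I\in\R$.
Write $[I]:=\{1,\ldots,I\}$. Given a risk level $\alpha\in(0,1)$, a joint chance
constraint requires
\begin{equation}\label{cc}
\PP\bigl\{\tilde t_i^\top y\le T_i\ \ \forall i\in[I]\bigr\}\ \ge\ 1-\alpha .
\end{equation}
For example, $y$ may select the surgeries for one day, while the rows limit the
use of operating rooms, recovery beds, and nurses. The day runs as planned only
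if no limit is exceeded, so the relevant probability is the joint one.

The distribution $\PP$ is rarely known, but its first two moments can often be
estimated. One then collects the distributions compatible with the estimates in
an ambiguity set $\D$ and imposes the joint \emph{distributionally robust chance
constraint} (DRCC)
\begin{equation}\label{drcc}
\inf_{\PP\in\D}\ \PP\bigl\{\tilde t_i^\top y\le T_i\ \ \forall i\in[I]\bigr\}
\ \ge\ 1-\alpha .
\end{equation}
For $I=1$ and the ambiguity set of Delage and Ye~\cite{DY}, the main theorem of
Zhang, Jiang, and Shen~\cite{ZJS} turns \eqref{drcc} into one second-order cone
(SOC) constraint. For $I>1$, the usual practice is to divide $\alpha$ among the
rows by the Bonferroni inequality. This is conservative and ignores the
correlation between rows. Exact reformulations exist, but they contain bilinear
matrix inequalities. To our knowledge, even the convexity of \eqref{drcc} has
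been unsettled in the basic case where only the right-hand sides are random and
their mean and covariance matrix are known exactly.

In this paper, we extend the theorem of~\cite{ZJS} from one row to any number of
rows. We show that \eqref{drcc} is equivalent to the constraints of an explicit
semidefinite program (SDP) of polynomial size, provided that the estimated
cross-covariance of $\tilde t_i$ and $\tilde t_j$ has the form
$\Gamma_{ij}\Sigma$. This proviso is automatic when $I=1$. It is also automatic
when only the right-hand sides are random, whatever their correlation. There is
no restriction on $\alpha$ or on the size of the estimation errors.

Section~\ref{sec:prior} discusses related results. Section~\ref{sec:model}
states and proves the SDP representation. Section~\ref{sec:convex} proves a
sharp concavity inequality for worst-case probabilities and shows that the
covariance proviso cannot be dropped. Section~\ref{sec:conclusion} concludes.

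\section{Prior Work}\label{sec:prior}

Individual DRCCs with exactly known mean and covariance matrix are SOC
representable~\cite{EOO,CE}. Zhang, Jiang, and Shen~\cite{ZJS} proved the same
for the ambiguity set of~\cite{DY}. Xie and Ahmed~\cite{XA-opf} obtained an SOC
representation of two-sided constraints, where two rows bound one random
quantity from above and below. In all these cases the problem can be reduced to
one random variable.

Fewer exact results are available for general joint DRCCs; see the
survey~\cite{KJ}. For a \emph{fixed} polyhedron, the worst-case probability
under two known moments is a generalized Chebyshev bound~\cite{MO}, which can be
computed by an SDP~\cite{VBC}. That SDP becomes bilinear when the polyhedron
depends on the decision. Chen et al.~\cite{CSST} and Zymler, Kuhn, and
Rustem~\cite{ZKR} approximated joint DRCCs by worst-case conditional
value-at-risk (CVaR) constraints with one scaling parameter per row.
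By~\cite{ZKR}, the approximation is essentially exact for the best scaling, but
it is not jointly convex in the scaling and the decision. The Bonferroni
approximation remains in use (see, e.g.,~\cite{Pil}).

Exact convex reformulations of joint DRCCs are known for other ambiguity sets.
Hanasusanto et al.~\cite{HRKW} treated random right-hand sides with a known
mean, a conic support, and a positively homogeneous dispersion function, which
excludes the covariance. Xie and Ahmed~\cite{XA} treated ambiguity sets given by
a single moment constraint, by linear moment constraints, or by positively
homogeneous ones. They also derived mixed-integer convex formulations for binary
decisions. Xie, Ahmed, and Jiang~\cite{XAJ} showed that an optimized Bonferroni
approximation is exact when the information on the rows is separable, and gave
conditions for its convexity. None of these results covers a constraint on the
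mean combined with a full covariance matrix across the rows.

For a known log-concave distribution, chance constraints with random right-hand
sides are convex by Pr\'ekopa's theorem~\cite{Pre71}. Shen and Jiang~\cite{SJ}
extended this to Wasserstein balls around such distributions. For Gaussian
distributions, Ehrhard's inequality~\cite{Ehr} is the sharp form of the
underlying concavity. Proportional covariance blocks were used by
Pr\'ekopa~\cite{Pre74} to obtain convexity for Gaussian coefficient matrices,
and we borrow that model.

We make three contributions. First, we represent joint DRCCs exactly by SDP
constraints (Theorem~\ref{thm:main}). This follows from a representation that is
valid for general convex ambiguity sets defined by two moments
(Theorem~\ref{thm:general}). Second, we prove a distribution-free analogue of
Ehrhard's inequality (Theorem~\ref{thm:ehrhard}), in which the SOC coefficient
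of~\cite{ZJS} replaces the Gaussian quantile. Third, we show by a short
reduction that Theorem~\ref{thm:main} does not extend to arbitrary covariance
blocks (Proposition~\ref{prop:hard}).

\section{Joint DRCC Models and Reformulations}\label{sec:model}

Section~\ref{subsec:as} defines the ambiguity sets, and Section~\ref{subsec:sdp}
derives the representations. Throughout, $\|\cdot\|$ is the Euclidean norm,
$\Id$ is an identity matrix, and a \emph{quadratic} is a polynomial of degree at
most two.

\subsection{Ambiguity Sets}\label{subsec:as}

For a vector $\mu$ and a matrix $S\succeq0$, let $\D_1(\mu,S)$ be the set of
distributions with mean $\mu$ and covariance matrix $S$. For parameters
$0<\gamma_1<\gamma_2$, the set of~\cite{DY} is
\[
\D_2(\mu,S)=\left\{\PP:\
\begin{array}{l}
(\E_\PP[\tilde t]-\mu)(\E_\PP[\tilde t]-\mu)^\top\preceq\gamma_1S,\\[1mm]
\E_\PP[(\tilde t-\mu)(\tilde t-\mu)^\top]\preceq\gamma_2S
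\end{array}\right\}.
\]
If $S\succ0$, the first condition is the familiar bound
$(\E_\PP[\tilde t]-\mu)^\top S^{-1}(\E_\PP[\tilde t]-\mu)\le\gamma_1$. Whenever
a formula below is applied to $\D_1$, it is to be read with
$(\gamma_1,\gamma_2)=(0,1)$.

In \eqref{drcc}, we apply these sets to the stacked vector
$\tilde t=(\tilde t_1;\ldots;\tilde t_I)$, with $\mu=(\mu_1;\ldots;\mu_I)$ and
\begin{equation}\label{kron}
S=\Gamma\otimes\Sigma ,
\end{equation}
where $\Gamma\in\R^{I\times I}$ and $\Sigma\in\R^{J\times J}$ are positive
semidefinite. That is, block $(i,j)$ of $S$ is $\Gamma_{ij}\Sigma$. This model
includes the following cases.
\begin{enumerate}
\item[(a)] \emph{Individual constraints:} $I=1$, $\Gamma=1$, and $\Sigma$ is
arbitrary.
\item[(b)] \emph{Two-sided constraints:} $I=2$, $\mu_2=-\mu_1$,
$\Gamma_{11}=\Gamma_{22}=1$, and $\Gamma_{12}=-1$.
\item[(c)] \emph{Random right-hand sides:} $I$ and $\Gamma$ are arbitrary, $y_J$
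is fixed to $1$, and $\Sigma=e_Je_J^\top$, where $e_J$ is the last unit vector.
\end{enumerate}
A row with $\Gamma_{ii}=0$ is deterministic and can be imposed separately, so we
assume $\Gamma_{ii}>0$ for all $i$.

Our arguments apply to a wider class of ambiguity sets.

\begin{definition}
A set $\D$ of distributions on $\R^n$ with finite second moments is a
\emph{moment set} if membership in $\D$ depends only on the first two moments. A
moment set is \emph{regular} if it is convex and contains a distribution with a
positive definite covariance matrix.
\end{definition}

Both $\D_1(0,\Id)$ and $\D_2(0,\Id)$ are regular. For either set, and for
$q(x)=x^\top Qx+2v^\top x+w$ with $Q\succeq0$,
\begin{equation}\label{support}
\sup_{\PP\in\D}\E_\PP[q(\txi)]=\gamma_2\tr Q+2\sqrt{\gamma_1}\,\|v\|+w .
\end{equation}
Indeed, the upper bound holds term by term. It is attained by a mean $m$ of norm
$\sqrt{\gamma_1}$ in the direction of $v$, together with the covariance matrix
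$\gamma_2\Id-mm^\top$.

\subsection{SDP Representations of the Joint DRCC}\label{subsec:sdp}

We first recall the result for one row. Define
\[
\kappa(\alpha)=\sqrt{\frac{1-\alpha}{\alpha}},\qquad
\Omega(\alpha)=
\begin{cases}
\sqrt{\gamma_1}+\kappa(\alpha)\sqrt{\gamma_2-\gamma_1},
   &\text{if }\alpha\ge\gamma_1/\gamma_2,\\[1mm]
\sqrt{\gamma_2/\alpha},&\text{if }\alpha<\gamma_1/\gamma_2.
\end{cases}
\]

\begin{theorem}[\cite{EOO} for $\D_1$; \cite{ZJS} for $\D_2$]\label{thm:one}
Let $I=1$ and $\Sigma\succ0$. Under $\D_1(\mu_1,\Sigma)$ or
$\D_2(\mu_1,\Sigma)$, DRCC \eqref{drcc} holds if and only if
$\mu_1^\top y+\Omega(\alpha)\sqrt{y^\top\Sigma y}\le T_1$.
\end{theorem}

For general $I$, let $n=\operatorname{rank}\Gamma$ and fix vectors
$a_1,\ldots,a_I\in\R^n$ with $a_i^\top a_j=\Gamma_{ij}$. Let
\[
\pairs=\bigl\{(i,j)\in[I]\times[I]:\ a_i\text{ is not a positive multiple of }a_j\bigr\}.
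\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $I\ge1$ and $\alpha\in(0,1)$, and let $\D$ be
$\D_1(\mu,\Gamma\otimes\Sigma)$ or $\D_2(\mu,\Gamma\otimes\Sigma)$. The joint
DRCC \eqref{drcc} holds if and only if there exist symmetric matrices
$Q_i\in\R^{n\times n}$, vectors $v_i\in\R^n$, and scalars
$\sigma,w_i,\beta_i,k_{ij},h_{ij}$ such that
\begin{subequations}\label{sdp}
\begin{align}
&\sqrt{y^\top\Sigma y}\le\sigma, \label{sdp-a}\\
&\begin{bmatrix}Q_i&v_i\\ v_i^\top&w_i\end{bmatrix}\succeq0,\qquad
 \gamma_2\tr Q_i+2\sqrt{\gamma_1}\,\|v_i\|+w_i\le\alpha\beta_i
 &&\forall i\in[I], \label{sdp-b}\\
&N_i\succeq0 &&\forall i\in[I], \label{sdp-c}\\
&\begin{bmatrix}N_i&d_{ij}\\ d_{ij}^\top&4k_{ij}\end{bmatrix}\succeq0,\qquad
 h_{ij}+h_{ji}=0 &&\forall (i,j)\in\pairs, \label{sdp-d}
\end{align}
\end{subequations}
where
\[
N_i:=\begin{bmatrix}Q_i&v_i-\sigma a_i/2\\
(v_i-\sigma a_i/2)^\top&w_i-\beta_i+T_i-\mu_i^\top y\end{bmatrix},\qquad
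d_{ij}:=\begin{bmatrix}k_{ji}a_j-k_{ij}a_i\\ \sigma+h_{ij}\end{bmatrix}.
\]
\end{theorem}

All matrices in \eqref{sdp} are linear in $y$, $T_1,\ldots,T_I$, and the
auxiliary variables. There are $I+1$ SOC constraints and at most $I(I+1)$ linear
matrix inequalities, each of order at most $I+2$. Thus the feasible region of
\eqref{drcc} is convex, even if the capacities are decisions as well.

We deduce Theorem~\ref{thm:main} from a statement about polyhedra with fixed
normals. Let $a_1,\ldots,a_I$ now be any nonzero vectors in $\R^n$, with
$\pairs$ defined as above. For $b\in\R^I$ and a moment set $\D$ on $\R^n$, put
\[
K(b)=\{x\in\R^n:\ a_i^\top x\le b_i\ \ \forall i\in[I]\},\qquad
\F(\alpha)=\Bigl\{b:\ \inf_{\PP\in\D}\PP(K(b))\ge1-\alpha\Bigr\}.
\]

\begin{theorem}\label{thm:general}
Let $\D$ be a regular moment set and $\alpha\in(0,1)$. Then $b\in\F(\alpha)$ if
and only if there exist quadratics $q_i$ and scalars $\beta_i$, $k_{ij}$, and
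$h_{ij}=-h_{ji}$ such that, for all $x\in\R^n$ and $r\in\R$,
\begin{subequations}\label{cert}
\begin{align}
&q_i(x)\ge0,\qquad \sup_{\PP\in\D}\E_\PP[q_i(\txi)]\le\alpha\beta_i
 &&\forall i\in[I],\label{cert-a}\\
&q_i(x)-\beta_i\ge a_i^\top x-b_i &&\forall i\in[I],\label{cert-b}\\
&q_i(x)-\beta_i\ge a_i^\top x-b_i
 +r\bigl(1+h_{ij}+(k_{ji}a_j-k_{ij}a_i)^\top x\bigr)-k_{ij}r^2
 &&\forall(i,j)\in\pairs.\label{cert-c}
\end{align}
\end{subequations}
\end{theorem}

Constraints \eqref{cert-a}--\eqref{cert-b} are the worst-case CVaR forms of the
$I$ individual DRCCs, each at the full level $\alpha$ (cf.~\cite{ZKR}). The
bilinear formulation of~\cite{ZKR} amounts to requiring, in addition, that the
pairs $(q_i,\beta_i)$ be positive multiples of one another. The new point is
that this non-convex requirement can be replaced by \eqref{cert-c}, which is
linear in the unknowns and involves only two rows at a time.

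We prove Theorem~\ref{thm:general} in three steps. The first places an ellipsoid
inside every feasible polyhedron, and this ellipsoid will supply a solution of
\eqref{cert}. The second shows that an infeasible polyhedron is violated by a
discrete distribution on the center and boundary of an ellipsoid. The third
shows that the extra terms in \eqref{cert-c} cancel on such a distribution.

\begin{lemma}\label{lem:ellipsoid}
Let $\D$ be regular and $b\in\F(\alpha)$. There exist $c\in\R^n$ and a symmetric
matrix $C\succeq0$ such that
\[
\{x:\ \|C(x-c)\|\le1\}\subseteq K(b)\qquad\text{and}\qquad
\sup_{\PP\in\D}\E_\PP\bigl[\|C(\txi-c)\|^2\bigr]\le\alpha .
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of distributions with finite second moments and
$\PP(K(b))<1-\alpha$. The images of $\D$ and $\mathcal B$ under
$\PP\mapsto(\E_\PP[\txi],\E_\PP[\txi\txi^\top])$ are nonempty and convex. They
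are disjoint because $\D$ is a moment set and $b\in\F(\alpha)$. A separating
hyperplane gives a nonconstant quadratic $f$ with $\E_\PP[f]\le0$ on $\D$ and
$\E_\PP[f]\ge0$ on $\mathcal B$.

Place mass $p>\alpha$ at a point $x\notin K(b)$ and mass $1-p$ at an arbitrary
point $x'$. Letting $p\downarrow\alpha$ gives
\begin{equation}\label{twopoint}
\alpha f(x)+(1-\alpha)f(x')\ge0 .
\end{equation}
Hence $f$ is bounded below, so $f(x)=\|C(x-c)\|^2-\beta$ for some $c$, $\beta$,
and nonzero $C\succeq0$. A member of $\D$ with positive definite covariance
matrix shows that $\beta>0$, and we rescale $f$ so that $\beta=\alpha$. This
gives the bound on the expectation. Taking $x'=c$ in \eqref{twopoint} yields
$\|C(x-c)\|\ge1$ for all $x\notin K(b)$. Therefore the closed set $K(b)$
contains $\{x:\|C(x-c)\|<1\}$ and its closure.
\end{proof}

For $c\in\R^n$ and $W\succeq0$ such that $a_i^\top Wa_i>0$ for all $i$, we write
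\begin{equation}\label{contact}
\ell_i=\sqrt{a_i^\top Wa_i},\qquad x_i=c+Wa_i/\ell_i .
\end{equation}
The point $x_i$ maximizes $a_i^\top x$ over the ellipsoid
$\{c+W^{1/2}u:\|u\|\le1\}$, and $a_i^\top x_i=a_i^\top c+\ell_i$.

\begin{lemma}\label{lem:john}
Let $\D$ be regular and $b\notin\F(\alpha)$. There exist $\PP\in\D$, a pair
$(c,W)$ as in \eqref{contact}, and a probability vector $\nu\in\R^I$ such that
\begin{subequations}
\begin{align}
&\sum_{i}\nu_i\,\frac{b_i-a_i^\top c}{\ell_i}<1,\label{john-a}\\
&(1-\alpha)q(c)+\alpha\sum_j\nu_jq(x_j)\le\E_\PP[q(\txi)]
\quad\text{for every convex quadratic }q.\label{john-b}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Choose $\PP\in\D$ with $\PP(K(b))<1-\alpha$. After mixing in a small multiple of
a nondegenerate member of $\D$, we may assume that $\PP$ has mean $m$ and
covariance matrix $S\succ0$. The rest of the proof uses only these properties of
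$\PP$.

First, suppose that the $a_i$ span $\R^n$. Consider the problem
\begin{equation}\label{aux}
\begin{aligned}
\min_{\theta,\ c,\ Q\succ0}\quad&\theta\\
\text{s.t.}\quad
&a_i^\top c+\sqrt{a_i^\top Q^{-1}a_i}-b_i\le\theta\quad\forall i\in[I],\\
&\E_\PP[(\txi-c)^\top Q(\txi-c)]\le\alpha ,
\end{aligned}
\end{equation}
and use the notation \eqref{contact} with $W=Q^{-1}$. The last constraint reads
$\tr(QS)+(m-c)^\top Q(m-c)\le\alpha$, so the problem is feasible and $Q$ is
bounded. By the Cauchy--Schwarz inequality,
$|a_i^\top(c-m)|\le\sqrt\alpha\,\ell_i$, and hence
\[
(1-\sqrt\alpha)\,\ell_i\le\theta+b_i-a_i^\top m .
\]
On a sublevel set of the objective, $\theta$ and all $\ell_i$ are therefore
bounded. Since the $a_i$ span $\R^n$, so are $Q^{-1}$ and $c$. The sublevel sets
are thus compact, and an optimal solution $(\theta,c,Q)$ exists. We have
$\theta>0$. Otherwise $K(b)$ would contain $\{x:(x-c)^\top Q(x-c)\le1\}$, and
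Markov's inequality would give $\PP(K(b))\ge1-\alpha$.

Along the direction $(\dot\theta,\dot c,\dot Q)=(\max_i\ell_i,\,0,\,-Q)$, every
constraint function of \eqref{aux} has a negative derivative. Hence the
Mangasarian--Fromovitz qualification holds, and there are Karush--Kuhn--Tucker
multipliers $\lambda_0,\lambda_1,\ldots,\lambda_I\ge0$ with
$\sum_{i\in[I]}\lambda_i=1$ and
\[
\sum_{i\in[I]}\lambda_ia_i=2\lambda_0Q(m-c),\qquad
\sum_{i\in[I]}\frac{\lambda_i}{2\ell_i}Wa_ia_i^\top W
=\lambda_0\,\E_\PP[(\txi-c)(\txi-c)^\top].
\]
The left side of the second equation is nonzero, so $\lambda_0>0$ and the last
constraint of \eqref{aux} is tight. Put
$\nu_i=\lambda_i\ell_i/(2\alpha\lambda_0)$. As $Wa_i=\ell_i(x_i-c)$, the two
equations become
\[
\alpha\sum_i\nu_i(x_i-c)=m-c,\qquad
\alpha\sum_i\nu_i(x_i-c)(x_i-c)^\top=\E_\PP[(\txi-c)(\txi-c)^\top].
\]
Take the inner product of the second equation with $Q$. Since
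$(x_i-c)^\top Q(x_i-c)=1$, this gives $\sum_i\nu_i=1$. The distribution with
mass $1-\alpha$ at $c$ and mass $\alpha\nu_i$ at each $x_i$ therefore has the
same first two moments as $\PP$, and \eqref{john-b} holds with equality. If
$\nu_i>0$, complementary slackness gives $b_i-a_i^\top c=\ell_i-\theta<\ell_i$.
This proves \eqref{john-a}.

Second, suppose that the $a_i$ do not span $\R^n$. Let the rows of $\Pi$ form a
basis of their span, and write $a_i=\Pi^\top\bar a_i$. Apply the first case to
the vectors $\bar a_i$ and the distribution of $\Pi\txi$, obtaining $\bar c$,
$\bar W$, $\nu$, and points $\bar x_i$. Define
\[
G=S\Pi^\top(\Pi S\Pi^\top)^{-1},\qquad \phi(z)=m+G(z-\Pi m),\qquad
c=\phi(\bar c),\qquad W=G\bar WG^\top .
\]
Because $\Pi G=\Id$, we have $a_i^\top c=\bar a_i^\top\bar c$,
$a_i^\top Wa_i=\bar a_i^\top\bar W\bar a_i$, and $x_i=\phi(\bar x_i)$. So
\eqref{john-a} carries over, and the left side of \eqref{john-b} equals
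$\E_\PP[q(\phi(\Pi\txi))]$. The vector $\phi(\Pi\txi)$ has mean $m$ and
covariance matrix $S\Pi^\top(\Pi S\Pi^\top)^{-1}\Pi S\preceq S$. As $q$ is
convex, \eqref{john-b} follows.
\end{proof}

\begin{remark}
Lemma~\ref{lem:ellipsoid} is a form of the classical duality behind generalized
Chebyshev bounds~\cite{MO,VBC}. The proof of Lemma~\ref{lem:john} adapts John's
contact-point argument~\cite{John}. Extremal distributions on the center and
boundary of an ellipsoid also appear in~\cite{VBC}.
\end{remark}

\begin{lemma}\label{lem:cancel}
Suppose that \eqref{cert-b}--\eqref{cert-c} hold with $h_{ij}=-h_{ji}$. Let
$(c,W)$ be as in \eqref{contact}, let $\nu$ be a probability vector, and let
$z_j=c+\tau(x_j-c)$ for some $\tau>0$. If $\sum_j\nu_jq_i(z_j)\le\beta_i$ for
all $i\in[I]$, then
\[
\sum_i\nu_i\,\frac{b_i-a_i^\top c}{\ell_i}\ \ge\ \tau .
\]
\end{lemma}

\begin{proof}
By \eqref{contact},
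\[
a_i^\top(z_i-z_j)=\ell_i\rho_{ij},\qquad\text{where }\
\rho_{ij}:=\tau\Bigl(1-\frac{a_i^\top Wa_j}{\ell_i\ell_j}\Bigr)=\rho_{ji}.
\]
For $(i,j)\in\pairs$, substitute $x=z_j$ and $r=a_i^\top(z_i-z_j)$ in
\eqref{cert-c}. This gives
\begin{equation}\label{pair}
q_i(z_j)-\beta_i\ \ge\ a_i^\top z_i-b_i+\ell_i\rho_{ij}H_{ij},
\end{equation}
where $H_{ij}:=h_{ij}+k_{ji}a_j^\top z_j-k_{ij}a_i^\top z_i$ satisfies
$H_{ij}=-H_{ji}$. For $(i,j)\notin\pairs$ we have $z_i=z_j$, so \eqref{cert-b}
gives \eqref{pair} with $H_{ij}:=0$.

Multiply \eqref{pair} by $\nu_i\nu_j/\ell_i$ and sum over all $i,j\in[I]$. The
left side is at most zero by assumption. The sum
$\sum_{i,j}\nu_i\nu_j\rho_{ij}H_{ij}$ vanishes, because $\rho$ is symmetric and
$H$ is antisymmetric. Hence $\sum_i\nu_i(a_i^\top z_i-b_i)/\ell_i\le0$. The
claim follows from $a_i^\top z_i=a_i^\top c+\tau\ell_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
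First, suppose that \eqref{cert} has a solution but $b\notin\F(\alpha)$. Take
$\PP,c,W,\nu$ from Lemma~\ref{lem:john}. Each $q_i$ is nonnegative and hence
convex, so \eqref{john-b} and \eqref{cert-a} give
\[
\alpha\sum_j\nu_jq_i(x_j)\le\E_\PP[q_i(\txi)]\le\alpha\beta_i .
\]
Lemma~\ref{lem:cancel} with $\tau=1$ now contradicts \eqref{john-a}.

Second, suppose that $b\in\F(\alpha)$, and take $c$ and $C$ from
Lemma~\ref{lem:ellipsoid}. The function $a_i^\top x$ is bounded above on
$\{x:\|C(x-c)\|\le1\}$, so $a_i$ is orthogonal to the kernel of $C$. We can thus
write $a_i=s_iCu_i$, with $s_i>0$ and a unit vector $u_i$ in the range of $C$. A
point $x$ with $C(x-c)=u_i$ belongs to $K(b)$, which shows that
\begin{equation}\label{inside}
b_i\ge a_i^\top c+s_i .
\end{equation}
For $(i,j)\in\pairs$ we have $u_i\ne u_j$, and so
$\delta_{ij}:=1-u_i^\top u_j=\frac12\|u_i-u_j\|^2>0$. Write $\eta=C(x-c)$ and
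set
\[
q_i(x)=\frac{s_i}{2}\|\eta\|^2,\qquad \beta_i=\frac{s_i}{2},\qquad
k_{ij}=\frac{1}{s_i\delta_{ij}},\qquad
h_{ij}=(k_{ij}a_i-k_{ji}a_j)^\top c .
\]
Then $h_{ij}=-h_{ji}$, and \eqref{cert-a} holds by Lemma~\ref{lem:ellipsoid}.
From \eqref{inside} and $a_i^\top(x-c)=s_iu_i^\top\eta$, we obtain
\[
q_i(x)-\beta_i-a_i^\top x+b_i\ \ge\ \frac{s_i}{2}\|\eta-u_i\|^2,
\]
which proves \eqref{cert-b}. Moreover,
\[
1+h_{ij}+(k_{ji}a_j-k_{ij}a_i)^\top x
=1+\frac{(u_j-u_i)^\top\eta}{\delta_{ij}}
=\frac{(u_j-u_i)^\top(\eta-u_i)}{\delta_{ij}} .
\]
The left side of \eqref{cert-c} therefore exceeds the right side by at least
\[
\frac{s_i}{2}\|\eta-u_i\|^2-\frac{r}{\delta_{ij}}(u_j-u_i)^\top(\eta-u_i)
+\frac{r^2}{s_i\delta_{ij}}
=\frac{s_i}{2}\Bigl\|\eta-u_i-\frac{r}{s_i\delta_{ij}}(u_j-u_i)\Bigr\|^2\ \ge\ 0 .
\qedhere
\]
\end{proof}

To pass to Theorem~\ref{thm:main}, we need the matrix version of the projection
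property, which was proved for scalar projections in~\cite{Pop} (for $\D_1$) and
in~\cite{ZJS} (for $\D_2$).

\begin{lemma}\label{lem:proj}
Let $k\in\{1,2\}$ and let $L$ be a matrix. As the distribution of $\txi$ ranges
over $\D_k(0,S)$, the distribution of $L\txi$ ranges over exactly
$\D_k(0,LSL^\top)$.
\end{lemma}

\begin{proof}
Put $V=LSL^\top$. The distribution of $L\txi$ lies in $\D_k(0,V)$ by definition.
Conversely, let $\tilde\zeta$ have a distribution in $\D_k(0,V)$, and put
$G=SL^\top V^+$, where $V^+$ is the pseudoinverse. Almost surely $\tilde\zeta$
lies in the range of $V$, so $LG\tilde\zeta=\tilde\zeta$. Also
$GVG^\top=SL^\top V^+LS\preceq S$, because $S^{1/2}L^\top V^+LS^{1/2}$ is an
orthogonal projection. For $k=2$, take $\txi=G\tilde\zeta$. For $k=1$, add to
$G\tilde\zeta$ an independent vector with mean zero and covariance matrix
$S-GVG^\top$. This vector is annihilated by $L$, since $L(S-GVG^\top)L^\top=0$.
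\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\D=\D_k(\mu,\Gamma\otimes\Sigma)$, and put $s=\sqrt{y^\top\Sigma y}$ and
$b_i=T_i-\mu_i^\top y$. Let $L=\Id\otimes y^\top$, and let $A$ be the matrix
with rows $a_i^\top$. Then
$L(\Gamma\otimes\Sigma)L^\top=s^2\Gamma=(sA)(sA)^\top$. Applying
Lemma~\ref{lem:proj} to $L$ and to $sA$ shows that \eqref{drcc} is equivalent to
\begin{equation}\label{reduced}
\inf_{\PP\in\D_k(0,\Id)}\PP\bigl\{s\,a_i^\top\txi\le b_i\ \ \forall i\in[I]\bigr\}
\ \ge\ 1-\alpha .
\end{equation}
For $s>0$ this says that $b/s\in\F(\alpha)$, where $\F$ refers to $\D_k(0,\Id)$.
For $s=0$ it says that $b\ge0$.

Let $q_i(x)=x^\top Q_ix+2v_i^\top x+w_i$. By \eqref{support}, \eqref{sdp-b} is
equivalent to \eqref{cert-a}. If $\sigma=1$, the quadratic form of $N_i$ at
$(x,1)$ is the slack in \eqref{cert-b}, and the quadratic form of the matrix in
\eqref{sdp-d} at $(x,1,-r/2)$ is the slack in \eqref{cert-c}. Hence
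\eqref{sdp-b}--\eqref{sdp-d} with $\sigma=1$ are equivalent to \eqref{cert}.
These constraints are positively homogeneous in $b$, $\sigma$, and the other
auxiliary variables. By Theorem~\ref{thm:general}, for a given $\sigma>0$ they
are solvable if and only if $b/\sigma\in\F(\alpha)$.

Suppose that \eqref{reduced} holds. If $s>0$, we take $\sigma=s$. If $s=0$, we
set all auxiliary variables to zero. In both cases \eqref{sdp} is solvable.

Conversely, suppose that \eqref{sdp} holds. Then $0\le w_i\le\alpha\beta_i$ by
\eqref{sdp-b}, and so $b_i\ge\beta_i-w_i\ge0$ by \eqref{sdp-c}. This settles the
case $s=0$. If $s>0$, then $b/\sigma\in\F(\alpha)$ and $b/s\ge b/\sigma$, so
$b/s\in\F(\alpha)$.
\end{proof}

\begin{example}\label{ex:two}
Let $I=2$, $\mu_1=\mu_2$, $T_1=T_2$, $\Gamma_{11}=\Gamma_{22}=1$, and
$\Gamma_{12}=\varrho\in(-1,1)$. Take $a_1=(p_+,p_-)$ and $a_2=(p_+,-p_-)$, where
$p_\pm=\sqrt{(1\pm\varrho)/2}$. Write points of $\R^2$ as $(\xi_1,\xi_2)$, and
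consider \eqref{cert} with $b_1=b_2$. The system is convex, and it is invariant
under exchanging the rows while changing the sign of $\xi_2$. We may therefore
take $k_{12}=k_{21}=k$ and $h_{12}=0$. Then \eqref{cert-c} forces $k>0$, and
maximizing over $r$ turns it into
\[
q_i(\xi_1,\xi_2)-\beta_i\ \ge\ p_+\xi_1-b_1+\frac1{4k}+kp_-^2\xi_2^2 .
\]
After averaging $q_i$ over the sign of $\xi_2$, we may take
$q_i=\bar q(\xi_1)+kp_-^2\xi_2^2$. By \eqref{support}, what remains is the
system \eqref{cert} for the single row
$p_+\xi_1\le b_1-1/(4k)-kp_-^2\gamma_2/\alpha$. We apply Theorem~\ref{thm:one}
to this row and optimize over $k$. The joint DRCC becomes
\[
\mu_1^\top y+\left(\sqrt{\frac{1+\varrho}{2}}\;\Omega(\alpha)
+\sqrt{\frac{1-\varrho}{2}}\sqrt{\frac{\gamma_2}{\alpha}}\right)
\sqrt{y^\top\Sigma y}\ \le\ T_1 .
\]
Under $\D_1$, this recovers the bivariate case of an inequality of Marshall and
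Olkin~\cite{MO1}. Under $\D_2$ with $\alpha=0.05$, $\gamma_1=1$, $\gamma_2=2$,
and $\varrho=0.9$, the exact coefficient is $7.58$. The best Bonferroni split
requires $\Omega(\alpha/2)=8.94$.
\end{example}

\section{Convexity of Joint DRCCs and Its Limits}\label{sec:convex}

In Section~\ref{subsec:ehrhard}, we let the risk level vary and replace
polyhedra by arbitrary closed convex sets. In Section~\ref{subsec:hard}, we
examine what happens without \eqref{kron}.

\subsection{A Sharp Concavity Inequality}\label{subsec:ehrhard}

Let $\Phi$ be the standard Gaussian distribution function. Ehrhard's
inequality~\cite{Ehr} states that, for Gaussian $\PP$, the quantity
$\Phi^{-1}(\PP(K))$ is concave under Minkowski combinations of convex sets $K$.
The next theorem is its counterpart for worst-case probabilities.

\begin{theorem}\label{thm:ehrhard}
Let $\D$ be any moment set on $\R^n$, and let
$\lambda,\alpha_0,\alpha_1\in(0,1)$. Let $K_0,K_1$ be closed convex sets with
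$\inf_{\PP\in\D}\PP(K_s)\ge1-\alpha_s$ for $s=0,1$, and let $K$ be the closure
of $(1-\lambda)K_0+\lambda K_1$. Then $\inf_{\PP\in\D}\PP(K)\ge1-\alpha$, where
$\alpha$ is defined by
\[
\kappa(\alpha)=(1-\lambda)\kappa(\alpha_0)+\lambda\kappa(\alpha_1).
\]
If $\D=\D_2(\mu,S)$, the same conclusion holds with $\Omega$ in place of
$\kappa$.
\end{theorem}

By Theorem~\ref{thm:one}, parallel half-spaces give equality in the first
statement under $\D_1$ and in the second under $\D_2$. So neither bound can be
improved. We first treat polyhedra with common normals.

\begin{proposition}\label{prop:poly}
If $\D$ is regular, then the set
$\{(b,\kappa(\alpha)):\ \alpha\in(0,1),\ b\in\F(\alpha)\}$ is convex. If
$\D=\D_2(0,\Id)$, the same holds with $\Omega$ in place of $\kappa$.
\end{proposition}

\begin{proof}
First, let $b^s\in\F(\alpha_s)$ for $s=0,1$, let
$b=(1-\lambda)b^0+\lambda b^1$, and define $\alpha$ through $\kappa$ as in
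Theorem~\ref{thm:ehrhard}. Suppose that $b\notin\F(\alpha)$, and take
$\PP,c,W,\nu$ from Lemma~\ref{lem:john}. Fix $s\in\{0,1\}$ and put
\[
\tau_s=\alpha+\kappa(\alpha_s)\sqrt{\alpha(1-\alpha)},\qquad
z_j=c+\tau_s(x_j-c).
\]
For an affine function $g$ we have $g(z_j)=X+\kappa(\alpha_s)Y$, where
\[
X=(1-\alpha)g(c)+\alpha g(x_j),\qquad
Y=\sqrt{\alpha(1-\alpha)}\,\bigl(g(x_j)-g(c)\bigr).
\]
Since $1+\kappa(\alpha_s)^2=1/\alpha_s$, the Cauchy--Schwarz inequality gives
\[
\alpha_s\,g(z_j)^2\le X^2+Y^2=(1-\alpha)g(c)^2+\alpha g(x_j)^2 .
\]
Take a solution of \eqref{cert} for $(b^s,\alpha_s)$. Each $q_i$ is nonnegative,
hence a sum of squares of affine functions. The last inequality, \eqref{john-b},
and \eqref{cert-a} then yield
\[
\alpha_s\sum_j\nu_jq_i(z_j)\le\E_\PP[q_i(\txi)]\le\alpha_s\beta_i .
\]
By Lemma~\ref{lem:cancel}, $\sum_i\nu_i(b_i^s-a_i^\top c)/\ell_i\ge\tau_s$.
Combining the cases $s=0,1$ with weights $1-\lambda$ and $\lambda$, we obtain
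\[
\sum_i\nu_i\,\frac{b_i-a_i^\top c}{\ell_i}\ \ge\
\alpha+\kappa(\alpha)\sqrt{\alpha(1-\alpha)}=1,
\]
which contradicts \eqref{john-a}.

Second, let $\D=\D_2(0,\Id)$. The set $\F(\alpha)$ is nonempty by Markov's
inequality and convex by the first part. It is closed, because
$b\mapsto\PP(K(b))$ is upper semicontinuous. It satisfies
$\F(\alpha)+\R^I_+=\F(\alpha)$, and it lies in $\R^I_+$ because $\D$ contains
the point mass at $0$. Hence
\[
\F(\alpha)=\{b:\ \pi^\top b\ge\psi_\pi(\alpha)\ \ \forall\pi\in\R^I_+\},
\qquad\text{where }\ \psi_\pi(\alpha):=\inf_{b\in\F(\alpha)}\pi^\top b\in\R .
\]
By the first part, $\psi_\pi$ is a convex, and thus continuous, function of
$\kappa\in(0,\infty)$. It suffices to show that it is a convex function of
$\Omega$.

For $\alpha\ge\gamma_1/\gamma_2$ this is clear, since $\Omega$ is affine in
$\kappa$ there. For $\alpha<\gamma_1/\gamma_2$, we claim that
$b\notin\F(\alpha)$ if and only if some distribution $\QQ$ satisfies
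\begin{equation}\label{outside}
\QQ(K(b))=0\qquad\text{and}\qquad
\E_\QQ[\txi\txi^\top]\prec(\gamma_2/\alpha)\,\Id=\Omega(\alpha)^2\,\Id .
\end{equation}
If $b\notin\F(\alpha)$, we obtain $\QQ$ by conditioning a violating member of
$\D$ on the complement of $K(b)$. Conversely, given $\QQ$, choose
$p\in(\alpha,\gamma_1/\gamma_2]$ with
$p\,\E_\QQ[\txi\txi^\top]\preceq\gamma_2\Id$. Mix $\QQ$, with weight $p$, and
the point mass at $0$. The mean of the mixture has squared norm
$p^2\|\E_\QQ[\txi]\|^2\le p\gamma_2\le\gamma_1$. So the mixture belongs to $\D$
and violates the constraint, which proves the claim.

By scaling, the solvability of \eqref{outside} depends only on
$b/\Omega(\alpha)$. Hence $\psi_\pi$ is linear in $\Omega$ for
$\alpha<\gamma_1/\gamma_2$. Finally, $\Omega$ is a continuously differentiable
function of $\kappa$: at $\alpha=\gamma_1/\gamma_2$, both branches have value
$\gamma_2/\sqrt{\gamma_1}$ and slope $\sqrt{\gamma_2-\gamma_1}>0$. At this
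point, the left derivative of $\psi_\pi$ with respect to $\kappa$ is at most the
right derivative, so the same is true with respect to $\Omega$. Thus $\psi_\pi$
is convex in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ehrhard}]
A moment set is a union of sets $\D_1(\mu,S)$, so it suffices to consider
$\D=\D_k(\mu,S)$ with $k\in\{1,2\}$. By Lemma~\ref{lem:proj}, this set is the
image of $\D_k(0,\Id)$ under $x\mapsto\mu+S^{1/2}x$. The preimages of $K_0$ and
$K_1$ are closed and convex, and the closure of their Minkowski combination lies
in the preimage of $K$. We may therefore assume that $\D=\D_k(0,\Id)$, and also
that $K\ne\R^n$.

Write $K$ as a countable intersection of half-spaces $\{x:a_i^\top x\le b_i\}$,
with $a_i\ne0$ and $b_i=\sup_{x\in K}a_i^\top x$. Then
$b_i=(1-\lambda)b_i^0+\lambda b_i^1$, where $b_i^s=\sup_{x\in K_s}a_i^\top x$ is
finite. For each $I$, the polyhedron
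$\{x:a_i^\top x\le b_i^s\ \forall i\in[I]\}$ contains $K_s$. By
Proposition~\ref{prop:poly}, every $\PP\in\D$ gives probability at least
$1-\alpha$ to $\{x:a_i^\top x\le b_i\ \forall i\in[I]\}$. Letting $I\to\infty$
completes the proof.
\end{proof}

The case $\alpha_0=\alpha_1$ gives a distribution-free version of Pr\'ekopa's
theorem~\cite{Pre71}.

\begin{corollary}\label{cor:prekopa}
Let $\D$ be any moment set on $\R^n$, let $\alpha\in(0,1)$, and let
$\mathcal C\subseteq\R^J\times\R^n$ be closed and convex. Then the set
$\{y:\ \inf_{\PP\in\D}\PP\{(y,\txi)\in\mathcal C\}\ge1-\alpha\}$ is convex.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:ehrhard} to the sections of $\mathcal C$ at two feasible
points $y^0$ and $y^1$. The section at $(1-\lambda)y^0+\lambda y^1$ is closed
and contains their Minkowski combination.
\end{proof}

\subsection{General Covariance Blocks}\label{subsec:hard}

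It is natural to ask whether Theorem~\ref{thm:main} holds for every matrix $S$,
as it does when $I=1$. It does not. Related hardness results for joint DRCCs
appear in~\cite{HRKW,XAJ}, and the following reduction is in the same spirit.

\begin{proposition}\label{prop:hard}
Fix rational $\alpha\in(0,1)$ and $0<\gamma_1<\gamma_2$, and let $\D$ be
$\D_1(\mu,S)$ or $\D_2(\mu,S)$ with arbitrary $S\succeq0$. Then the feasible
region of \eqref{drcc} can be non-convex, and deciding whether it meets a given
polytope is strongly NP-hard.
\end{proposition}

\begin{proof}
Take a graph on $[J]$ and an integer $1\le N<J$. Let the distribution of $\txi$
range over $\D_k\bigl(0,\frac{\alpha}{N\gamma_2}\Id\bigr)$ on $\R^J$. Use the
$2J$ rows with coefficient vectors $(\pm\txi_j-1)e_j$, $j\in[J]$, and capacities
$0$. By Lemma~\ref{lem:proj}, this is an instance of \eqref{drcc} in which $S$
has entries $0$ and $\pm\alpha/(N\gamma_2)$. For $y\ge0$ with support $Z$, the
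rows require $|\txi_j|\le1$ for all $j\in Z$.

If $|Z|\le N$, the violation probability is at most
$\sum_{j\in Z}\E[\txi_j^2]\le\alpha$. If $|Z|>N$, choose $p\in(\alpha,1)$ and
$r>1$ with $pr^2/|Z|\le\alpha/N$. Spread mass $p$ evenly over the points
$\pm re_j$, $j\in Z$. Distribute the remaining mass with mean zero so that
$\E[\txi\txi^\top]=(\alpha/N)\Id$. This distribution is admissible, and its
violation probability is at least $p>\alpha$.

Thus, for $y\ge0$, \eqref{drcc} holds if and only if $y$ has at most $N$ nonzero
entries. This condition is non-convex. It is met by some $y\in[0,1]^J$ with
$y_u+y_v\ge1$ for all edges $\{u,v\}$ if and only if the graph has a vertex
cover of size at most $N$.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

We extended the exact conic representation of DRCCs under mean-covariance
information from one row to any number of rows with proportional covariance
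blocks. In particular, joint DRCCs with random right-hand sides are convex and
SDP representable at every risk level. The same argument gave a sharp concavity
inequality for worst-case probabilities. For arbitrary covariance blocks,
convexity can fail and the problem is NP-hard.

Some questions remain open. We do not know whether SOC constraints alone suffice
for general $I$, or whether $O(I)$ matrix inequalities of order $O(I)$ do. We
have not tested \eqref{sdp} computationally. For binary $y$, it would be natural
to strengthen \eqref{sdp-a} with the extended polymatroid inequalities used
in~\cite{ZJS}.

\end{document}
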